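\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bT}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bpi}{\bar\pi}
\newcommand{\rev}{\operatorname{rev}}

\title{Key polynomials in non-symmetric $K$-theoretic bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Bandlow and Morse converts a tableaux formula for the Schur expansion of a symmetric function into formulas for its expansions in stable Grothendieck functions and their duals. We extend this theorem to non-symmetric polynomials, with key polynomials in place of Schur functions. One cancellation-free formula expands the keys in a basis depending on two sequences of parameters, and another inverts it. The basis specializes to the Lascoux polynomials evaluated at $x_i/(1+x_i)$, and to the basis dual to their atoms. We prove that no other substitution gives positivity. Without the substitution, positivity fails even for the expansion of keys in Lascoux atoms.
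\end{abstract}

\maketitle

\section{Introduction}

The key polynomials $\kappa_\gamma$ are the characters of Demazure modules for $GL_n$. They form a basis of the whole polynomial ring which includes the Schur polynomials, and many positive Schur expansions are symmetrizations of positive key expansions. For instance, the Edelman--Greene rule for Stanley symmetric functions arises in this way from Schubert polynomials \cite{RS}.

In $K$-theory, the role of Schur functions passes to the stable Grothendieck functions $G_\lambda$ \cite{Bu} and their duals $g_\lambda$ \cite{LP}. Lenart \cite{Le} found the transition matrices between these bases and the Schur basis. Bandlow and Morse \cite{BM} then proved that a function $f=\sum_{T\in\bT}wt(T)\,s_{sh(T)}$, for any set $\bT$ of tableaux, satisfies
\begin{equation}\label{BM}
f=\sum_{R\in\bR}wt(R)\,G_{sh(R)}=\sum_{S\in\bS}(-1)^{\varepsilon(S)}wt(S)\,g_{sh(S)}.
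\end{equation}
Here $\bR$ and $\bS$ consist of the reverse plane partitions and set-valued tableaux whose reading words insert to elements of $\bT$.

Later work has added parameters to the symmetric functions involved. Schur expansions are known for the refined functions \cite{CP,GGL}, the canonical and refined canonical functions \cite{Ye,HS,HJKSS}, and the hybrid functions of Guo, Kang and Liu \cite{GKL}, which combine $G$ and $g$. Kundu \cite{K1,K2} expanded flagged versions in keys, and applied \eqref{BM} to the unflagged ones.

The non-symmetric counterparts of the $G_\lambda$ are the Lascoux polynomials $L_\gamma$ \cite{La,Mo}. For them the expected signs are known to fail: the key expansion of $L_{1021}$ does not alternate with degree (see \cite{RY} and \cite[Example~3.2]{MS}). We are not aware of any earlier version of \eqref{BM} for this basis.

We show that \eqref{BM} does lift, term by term, after a change of variables. Let $J_\gamma$ be $L_\gamma$ evaluated at $x_i/(1+x_i)$, and let $j_\gamma$ be the polynomials of Definition~\ref{def:Phi}, which are dual to the atoms of the $J_\gamma$. Say that $f$ has a \emph{tableaux key expansion} if
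\begin{equation}\label{tke}
f=\sum_{T\in\bT}wt(T)\,\kappa_{\gamma(T)},
\end{equation}
where $\bT$ is finite and $\gamma(T)$ is any rearrangement of the column lengths of $T$, padded with zeros. We extend $\gamma$ to the same sets $\bR$ and $\bS$ as in \eqref{BM}, and prove that
\begin{equation}\label{lift}
f=\sum_{R\in\bR}wt(R)\,J_{\gamma(R)}=\sum_{S\in\bS}(-1)^{\varepsilon(S)}wt(S)\,j_{\gamma(S)}.
\end{equation}
Symmetrizing and applying the involution $\omega$ gives back \eqref{BM}.

Both halves of \eqref{lift} are cases of one formula, for a basis with two infinite sequences of parameters. It is stated in section~\ref{sec:main}, along with its inverse and a version for Demazure atoms, and its proof is completed in section~\ref{sec:column}. In section~\ref{sec:tab} we derive \eqref{lift} and the duality between $J$ and $j$.

Section~\ref{sec:sharp} shows that the change of variables cannot be avoided. Among all formal substitutions, $x/(1+x)$ is the only one for which the keys are positive in Lascoux polynomials. One might still hope that, with no substitution, keys are positive in Lascoux \emph{atoms}, or that Lascoux polynomials alternate in Demazure atoms. We disprove both statements. Some applications are given in section~\ref{sec:app}.

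\section{Definitions and notation}

\subsection{Polynomial basics}
We work in variables $x_1,\dots,x_n$; see \cite{RS,FL} for the standard facts that follow. Compositions lie in $\mathbb N^n$, and partitions are weakly decreasing compositions. The cell $(i,c)$ of a partition $\lambda$ is in row $i$ and column $c$, and $\lambda'_c$ is the length of column $c$. Set
\[
\partial_i=\frac{1-s_i}{x_i-x_{i+1}},\qquad \pi_i=\partial_i\,x_i,\qquad \bpi_i=\pi_i-1 .
\]
The $\pi_i$ and the $\bpi_i$ satisfy the braid relations, so $\pi_w$ and $\bpi_w$ are defined for $w\in S_n$. We have $\pi_i^2=\pi_i$ and $\bpi_i^2=-\bpi_i$. The operator $\pi_i$ fixes $s_i$-invariant functions and commutes with multiplication by them. The \emph{reflection} $x_i\mapsto1/x_{n+1-i}$ conjugates $\pi_i$ to $\pi_{n-i}$.

The $\pi_w$ form a monoid $\cM$. We write $h\mapsto h^r$ for the anti-automorphism that reverses words. The monoid acts on compositions: $\pi_i\cdot\gamma$ is obtained by exchanging $\gamma_i$ and $\gamma_{i+1}$ if $\gamma_i>\gamma_{i+1}$, and is $\gamma$ otherwise. Let $W_\lambda$ be the stabilizer of a partition $\lambda$, and let $\sigma_\lambda\in\cM$ correspond to the longest element of $W_\lambda$.

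Suppose that for each partition $\lambda$ we are given a $W_\lambda$-invariant function $F_\lambda$. If $w$ is the shortest permutation with $w\lambda=\gamma$, put $F_\gamma=\pi_wF_\lambda$ and $\bar F_\gamma=\bpi_wF_\lambda$. Then
\begin{equation}\label{basic}
hF_\lambda=F_{h\cdot\lambda}\quad(h\in\cM),\qquad F_\gamma=\sum_{\delta\le\gamma}\bar F_\delta,
\end{equation}
where $\le$ is Bruhat order on the rearrangements of $\lambda$. Moreover $\bpi_yF_\lambda=0$ unless $y$ is shortest in $yW_\lambda$. The choice $F_\lambda=x^\lambda$ gives the \emph{keys} $\kappa_\gamma$ and the \emph{Demazure atoms} $A_\gamma$. Each family is a basis of $\bZ[x]$, and $\pi_{w_0}x^\lambda=s_\lambda(x_1,\dots,x_n)$.

\subsection{$K$-theoretic bases}
Replacing $\pi_i$ by $\pi_i^{(\beta)}=\pi_i\,(1+\beta x_{i+1})$ and $\bpi_i$ by $\pi_i^{(\beta)}-1$ in the definition of $\kappa_\gamma$ and $A_\gamma$ gives the \emph{Lascoux polynomials} $L^{(\beta)}_\gamma$ and \emph{Lascoux atoms} $\bar L^{(\beta)}_\gamma$. We omit $\beta$ when $\beta=-1$, the sign convention of \eqref{BM}. Clearing denominators gives the well-known fact that
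\begin{equation}\label{conj}
\pi_i^{(\beta)}\text{ is the operator $\pi_i$ in the variables }x_k/(1+\beta x_k).
\end{equation}

\begin{Def}\label{def:Phi}
For parameters $a=(a_1,a_2,\dots)$ and $b=(b_1,b_2,\dots)$, let $\Phi_\gamma$ and $\bar\Phi_\gamma$ be the elements of $\bZ[b,x][[a]]$ obtained as above from
\[
\Phi_\lambda=\prod_{(i,c)\in\lambda}\frac{x_i+b_c}{1-a_cx_i}.
\]
Let $J_\gamma,\bar J_\gamma$ be their specializations at $a=(-1,-1,\dots)$, $b=0$. Let $j_\gamma,\bar j_\gamma$ be their specializations at $a=0$, $b=(0,1,1,\dots)$.
\end{Def}

By \eqref{conj}, $J_\gamma=L_\gamma\bigl(\frac{x_1}{1+x_1},\dots,\frac{x_n}{1+x_n}\bigr)$, and likewise for $\bar J_\gamma$ and $\bar L_\gamma$. At $a=0$, $\Phi_\gamma$ is $\kappa_\gamma$ plus terms of lower degree in $x$. Thus $a$-adically convergent expansions in the $\Phi_\gamma$ are unique, and the same is true for the $\bar\Phi_\gamma$.

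Products of this form also underlie the spin Hall--Littlewood functions of Borodin and Petrov \cite{BP}, and their non-symmetric versions, whose orthogonality is studied by Borodin and Wheeler \cite{BW}.

\section{General formula for non-symmetric expansions}\label{sec:main}

Our coefficients count sequences of partitions in which the columns are frozen one at a time. For a horizontal strip $\lambda/\nu$, possibly empty, define
\[
\theta(\lambda/\nu)=\pi_{i_1}\pi_{i_2}\cdots\pi_{i_l},\qquad\text{where }\{i_1<\dots<i_l\}=\{i<n:\nu_i=\lambda_{i+1}\}.
\]

\begin{Def}
Consider a sequence of partitions $(\lambda^0,\nu^1,\lambda^1,\nu^2,\lambda^2,\dots)$ that is eventually constant. We call $\lambda^0$ its \emph{start} and its limit its \emph{end}.

The sequence is an \emph{elegant walk} $E$ if, for all $c\geq1$, $\lambda^{c-1}/\nu^c$ is a horizontal strip in columns $\ge c$ and $\lambda^c/\nu^c$ is a vertical strip in columns $>c$. We then set
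\[
m(E)=\prod_{c\geq1} b_c^{|\lambda^{c-1}/\nu^c|}a_c^{|\lambda^c/\nu^c|},\qquad
\pi_E=\theta(\lambda^0/\nu^1)\,\sigma_{\nu^1}\,\theta(\lambda^1/\nu^2)\,\sigma_{\nu^2}\cdots,
\]
and let $|E|$ be the degree of the monomial $m(E)$.

The sequence is a \emph{co-elegant walk} $D$ if, for all $c\geq1$, $\nu^c/\lambda^{c-1}$ is a vertical strip in columns $\ge c$ and $\nu^c/\lambda^c$ is a horizontal strip in columns $>c$. We then set
\[
m(D)=\prod_{c\geq1} b_c^{|\nu^c/\lambda^{c-1}|}a_c^{|\nu^c/\lambda^c|},\qquad
\pi_D=\sigma_{\nu^1}\,\theta(\nu^1/\lambda^1)\,\sigma_{\nu^2}\,\theta(\nu^2/\lambda^2)\cdots.
\]
\end{Def}

The products in $\cM$ stabilize, since $\sigma_\mu$ absorbs both $\theta(\mu/\mu)$ and $\sigma_\mu$.

\begin{Thm}\label{main}
For $h\in\cM$ and partitions $\lambda,\mu$,
\begin{align}
\kappa_{h\cdot\lambda}&=\sum_{E}(-1)^{|E|}\,m(E)\,\Phi_{h\pi_E\cdot\, \mathrm{end}(E)},\label{inv}\\
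\Phi_{h\cdot\mu}&=\sum_{D}m(D)\,\kappa_{h\pi_D^r\cdot\, \mathrm{start}(D)},\label{fwd}
\end{align}
where $E$ runs over elegant walks with start $\lambda$, and $D$ over co-elegant walks with end $\mu$. In particular, the two transition matrices have entries in $\mathbb N[-b][[-a]]$ and $\mathbb N[b][[a]]$, respectively.
\end{Thm}

\begin{proof}
By \eqref{basic} we may take $h=1$. Let $\Phi^c_\lambda$ be $\Phi_\lambda$ with $a_l=b_l=0$ for all $l>c$, and let $\Psi^c_\lambda$ be $\Phi^c_\lambda$ with $a_c=0$ as well. Thus $\Phi^0_\lambda=x^\lambda$, and $\Phi^c_\lambda=\Phi_\lambda$ for $c\ge\lambda_1$. In the next section we prove that, for $c\geq1$,
\begin{align}
\Phi^{c-1}_\lambda&=\sum_\nu(-b_c)^{|\lambda/\nu|}\,\theta(\lambda/\nu)\,\Psi^c_\nu&&\text{(horizontal, columns $\ge c$)},\label{s1}\\
\Psi^c_\nu&=\sum_\lambda(-a_c)^{|\lambda/\nu|}\,\sigma_\nu\,\Phi^c_\lambda&&\text{(vertical, columns $>c$)},\label{s2}\\
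\Phi^c_\lambda&=\sum_\nu a_c^{|\nu/\lambda|}\,\theta(\nu/\lambda)^r\,\Psi^c_\nu&&\text{(horizontal, columns $>c$)},\label{s3}\\
\Psi^c_\nu&=\sum_\lambda b_c^{|\nu/\lambda|}\,\sigma_\nu\,\Phi^{c-1}_\lambda&&\text{(vertical, columns $\ge c$)}.\label{s4}
\end{align}
In each sum the skew shape is a strip of the indicated kind.

Start from $x^\lambda$ and apply \eqref{s1} and \eqref{s2} for $c=1,\dots,N$. A term of degree at most $l$ in $a$ involves only partitions with at most $\lambda_1+l$ columns. If $N\geq\lambda_1+l$, the corresponding partial walk can only be continued by a constant sequence, and $\Phi^N_{\lambda^N}=\Phi_{\lambda^N}$. Hence \eqref{inv} holds up to degree $l$ in $a$, for every $l$.

A co-elegant walk with end $\mu$ is constant from $\lambda^{\mu_1}$ onwards. Starting from $\Phi_\mu$ and applying \eqref{s3} and \eqref{s4} for $c=\mu_1,\dots,1$ therefore gives \eqref{fwd}.
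\end{proof}

\begin{Ex}\label{ex}
Take $\lambda=(2,1,1,0)$, $h=\pi_2\pi_1\pi_3$ and $b=0$. Three walks add exactly one cell. One may reach $(3,1,1,0)$ at step $1$ or $2$, or $(2,2,1,0)$ at step $1$. In each case $\pi_E=\pi_2\sigma_{\mathrm{end}(E)}$, so
\[
\kappa_{1021}=\Phi_{1021}-(a_1+a_2)\Phi_{1031}-a_1\Phi_{1022}+(\text{degree $\geq2$ in $a$}).
\]
For $\lambda=(2,1)$, $a=0$ and $b_2=0$, formula \eqref{inv} reads $x_1^2x_2=\Phi_{21}-b_1\Phi_{20}-b_1\Phi_{11}+b_1^2\Phi_{01}$.
\end{Ex}

There is also a version for atoms. Given $y\in S_n$ and $h=\pi_{i_1}\cdots\pi_{i_l}$, run through $i=i_l,\dots,i_1$, replacing $y$ by $ys_i$ whenever this is shorter. Call the result $y\downarrow h$.

\begin{Cor}
Let $w$ be shortest in $wW_\lambda$. Then
\[
A_{w\lambda}=\sum_E(-1)^{|E|}m(E)\sum_{y\downarrow\pi_E=w}\bar\Phi_{y\,\mathrm{end}(E)},\qquad
\bar\Phi_{w\lambda}=\sum_Dm(D)\sum_{y\downarrow\pi_D^r=w}A_{y\,\mathrm{start}(D)}.
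\]
Here $E$ starts at $\lambda$, $D$ ends at $\lambda$, and $y$ is required to be the shortest permutation giving the indicated rearrangement.
\end{Cor}

\begin{proof}
The product $\bpi_w\pi_i$ is $\bpi_w+\bpi_{ws_i}$ if $ws_i>w$, and is $0$ otherwise. By induction, $\bpi_wh=\sum_{y\downarrow h=w}\bpi_y$. Now apply $\bpi_w$ to the case $h=1$ of Theorem~\ref{main}.
\end{proof}

\section{The column exchange}\label{sec:column}

It remains to prove \eqref{s1}--\eqref{s4}. The product of a key and a Schur polynomial in the same variables is known to be key positive (see \cite{HLMW}). We need the Pieri cases with explicit operators, so we derive them directly.

In the next lemma there are $k$ variables, and $\lambda,\nu$ are weakly decreasing elements of $\bZ^k$. We call $\lambda/\nu$ a horizontal strip if $\lambda_1\ge\nu_1\ge\dots\ge\lambda_k\ge\nu_k$, and a vertical strip if every $\lambda_i-\nu_i$ is $0$ or $1$.

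\begin{Lem}\label{pieri}
As power series in $t$,
\begin{align}
x^\lambda\prod_{i\le k}(1+tx_i)&=\sum_{\nu/\lambda\text{ vertical}}t^{|\nu/\lambda|}\,\sigma_\lambda\,x^\nu,\label{Ep}\\
x^\lambda\prod_{i\le k}(1+t/x_i)&=\sum_{\lambda/\nu\text{ vertical}}t^{|\lambda/\nu|}\,\sigma_\lambda\,x^\nu,\label{Em}\\
x^\lambda\prod_{i\le k}(1-tx_i)^{-1}&=\sum_{\nu/\lambda\text{ horizontal}}t^{|\nu/\lambda|}\,\theta(\nu/\lambda)^r\,x^\nu,\label{Hp}\\
x^\lambda\prod_{i\le k}(1-t/x_i)^{-1}&=\sum_{\lambda/\nu\text{ horizontal}}t^{|\lambda/\nu|}\,\theta(\lambda/\nu)\,x^\nu.\label{Hm}
\end{align}
\end{Lem}

\begin{proof}
A vertical strip $\nu/\lambda$ is a choice of an initial segment in each block of equal parts of $\lambda$. The operator $\sigma_\lambda$ commutes with $x^\lambda$, and it sends the product of the first $l$ variables of a block to the elementary symmetric polynomial $e_l$ of that block. This proves \eqref{Ep}.

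We prove \eqref{Hp} by induction on $k$, the case $k=1$ being clear. Let $H=\prod_{i<k}x_i^{\lambda_i}/(1-tx_i)$. Since $\pi_{k-1}$ sends $(1-tx_{k-1})^{-1}$ to $(1-tx_{k-1})^{-1}(1-tx_k)^{-1}$, splitting the geometric series in $x_k$ gives
\[
\frac{H\,x_k^{\lambda_k}}{1-tx_k}=\sum_{\lambda_k\le l<\lambda_{k-1}}t^{l-\lambda_k}Hx_k^{l}+t^{\lambda_{k-1}-\lambda_k}\,\pi_{k-1}\bigl(Hx_k^{\lambda_{k-1}}\bigr).
\]
Now expand $H$ by induction. The operators that arise commute with $x_k$, and \eqref{Hp} follows.

Reflection in $k$ variables turns \eqref{Ep} into \eqref{Em}, and \eqref{Hp} into \eqref{Hm}.
\end{proof}

\begin{proof}[Proof of \eqref{s1}--\eqref{s4}]
Let $\rho$ be the partition on the left side of the identity, and let $k=\rho'_c$. We may assume $k>0$, since otherwise the identity is trivial. All the strips lie in the first $k$ rows and avoid the columns before $c$. Set
\[
C=\prod_{(i,l)\in\rho,\ l<c}\frac{1+b_l/x_i}{1-a_lx_i}.
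\]
This is symmetric in $x_1,\dots,x_k$. For every partition $\tau$ occurring in the identity,
\[
\Phi^{c-1}_\tau=Cx^\tau,\qquad
\Psi^c_\tau=Cx^\tau\prod_{i\le\tau'_c}(1+b_c/x_i),\qquad
\Phi^c_\tau=\Psi_\tau^c\prod_{i\le\tau'_c}(1-a_cx_i)^{-1}.
\]
We apply Lemma~\ref{pieri} to $(\rho_1,\dots,\rho_k)$, and move factors that are symmetric in $x_1,\dots,x_k$ past the operators.

Identity \eqref{s4} is then \eqref{Em} with $t=b_c$. In \eqref{s2} and \eqref{s3} every $\tau$ has $\tau'_c=k$, so these are \eqref{Ep} with $t=-a_c$ and \eqref{Hp} with $t=a_c$.

For \eqref{s1}, use \eqref{Hm} with $t=-b_c$ to write
\[
x^\rho=\sum_\nu(-b_c)^{|\rho/\nu|}\,\theta(\rho/\nu)\Bigl(x^\nu\prod_{i\le k}(1+b_c/x_i)\Bigr).
\]
Here $\nu_i\geq\rho_{i+1}\geq c$ for $i<k$, while $\nu_k$ is any integer at most $\rho_k$. The operator, taken in $k$ variables, does not depend on $\nu_k$. The terms with $\nu_k<c$ therefore telescope:
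\[
\sum_{\nu_k<c}(-b_c)^{\rho_k-\nu_k}x_k^{\nu_k}(1+b_c/x_k)=(-b_c)^{\rho_k-c+1}x_k^{c-1}.
\]
They leave the single term with $\nu_k=c-1$, for which $\nu'_c=k-1$. Multiplying by $C$ gives \eqref{s1}.

We have obtained the four identities with operators in $k$ variables, and must check that passing to $n$ variables changes nothing. Each additional factor is a $\pi_i$ with $i\ge k$ and $\tau_i=\tau_{i+1}$, where $\tau$ indexes the function being acted on. Such a factor fixes that function. In \eqref{s1} these factors stand at the right end of $\theta$. In the other three identities they have $i>k$, and so commute with $\pi_1,\dots,\pi_{k-1}$.
\end{proof}

\section{Tableaux expansions and duality}\label{sec:tab}

\subsection{The lifted theorem}
Tableaux are drawn with row $1$ at the bottom. A \emph{reverse plane partition} $R$ has weakly increasing rows and columns. Its reading word is the usual row reading word, keeping only the lowest copy of each letter in each column. A \emph{set-valued tableau} $S$ is a filling by nonempty sets such that every choice of one entry per cell is semistandard, and $\varepsilon(S)$ is its number of entries minus its number of cells. Its rows are read from the top down. In each row one reads first the entries that are not minimal in their cells, in decreasing order, and then the minimal ones from left to right.

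Let $P(X)$ be the RSK insertion tableau of the reading word of $X$. The sets $\bR$ and $\bS$ consist of the $X$ of each kind with $P(X)\in\bT$, and $wt(X)=wt(P(X))$.

An \emph{elegant filling} is a skew semistandard tableau whose entries in row $i$ are less than $i$. It is \emph{strict} if its rows increase strictly. We use two known results.
\begin{itemize}
\item \cite[\S5.2]{BM} Fix a semistandard tableau $T$. There is an explicit bijection from the $R$ of shape $\rho$ with $P(R)=T$ to the elegant fillings of $\rho/sh(T)$. There is another from the $S$ of shape $\rho$ with $P(S)=T$ to the strict elegant fillings of $sh(T)/\rho$.
\item \cite{Le} The coefficient of $s_\tau$ in $g_\rho$ is the number of elegant fillings of $\rho/\tau$. Its coefficient in $G_\rho$ is $(-1)^{|\tau/\rho|}$ times the number of strict elegant fillings of $\tau/\rho$.
\end{itemize}

Call an eventually constant sequence $(\lambda^0,\lambda^1,\dots)$ a \emph{rising chain} if each $\lambda^c/\lambda^{c-1}$ is a vertical strip in columns $>c$. Call it a \emph{falling chain} if each $\lambda^{c-1}/\lambda^c$ is a horizontal strip in columns $>c$. Writing $c$ in the cells of the $c$-th strip and transposing identifies rising chains with elegant fillings. Writing $l-c$ in the cell of the $c$-th strip in column $l$ and transposing identifies falling chains with strict elegant fillings.

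In the specialization $J$, the walks of nonzero weight have $\nu^c=\lambda^{c-1}$. The elegant ones are the rising chains, and the co-elegant ones are the falling chains. In the specialization $j$, they have $\nu^c=\lambda^c$ and $\lambda^1=\lambda^0$. After the repeated first term is dropped, the elegant ones are the falling chains, and the co-elegant ones are the rising chains.

Each $X$ in $\bR$ or $\bS$ thus determines an elegant walk $E(X)$ from $sh(P(X))'$ to $sh(X)'$. Given an expansion \eqref{tke}, let $w$ be the shortest permutation taking $sh(P(X))'$ to $\gamma(P(X))$, and define
\[
\gamma(X)=\pi_w\pi_{E(X)}\cdot sh(X)'.
\]

\begin{Thm}\label{tab}
Every $f$ with a tableaux key expansion \eqref{tke} satisfies \eqref{lift}.
\end{Thm}

\begin{proof}
Apply \eqref{inv} to each $\kappa_{\gamma(T)}$. In the specialization $J$, the walks correspond to the $R$ with $P(R)=T$, and each has coefficient $1$. In the specialization $j$, they correspond to the $S$ with $P(S)=T$. The walk $E(S)$ removes $\varepsilon(S)$ cells, so it has coefficient $(-1)^{\varepsilon(S)}$.
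\end{proof}

\begin{Cor}
Formula \eqref{BM} is the symmetric case of Theorem~\ref{tab}.
\end{Cor}

\begin{proof}
Let $\gamma$ be a rearrangement of a partition $\mu$. We have $\pi_{w_0}h=\pi_{w_0}$ for all $h\in\cM$. Hence \eqref{fwd} and Lenart's formulas show that $\pi_{w_0}$ sends $\kappa_\gamma$, $J_\gamma$ and $j_\gamma$ to the restrictions to $n$ variables of $\omega s_{\mu'}$, $\omega G_{\mu'}$ and $\omega g_{\mu'}$. Apply $\pi_{w_0}$ to \eqref{lift}, let $n\to\infty$, and apply $\omega$.
\end{proof}

\subsection{Duality}
Write $\rev\gamma$ for the reversal of $\gamma$. The non-symmetric analogue of the Hall product is the pairing with $\langle\kappa_\gamma,A_\delta\rangle=1$ if $\delta=\rev\gamma$, and $0$ otherwise \cite{FL}.

\begin{Prop}
We have $\langle J_\gamma,\bar j_\delta\rangle=\langle\bar J_\gamma,j_\delta\rangle=\langle\kappa_\gamma,A_\delta\rangle$ for all $\gamma,\delta$.
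\end{Prop}

\begin{proof}
By \eqref{basic}, $\langle\kappa_\gamma,\kappa_\delta\rangle$ is $1$ if $\rev\gamma\le\delta$, and $0$ otherwise. This is symmetric in $\gamma$ and $\delta$. Let $\chi$ be the linear form on $\bZ\cM$ that takes the coefficient of $\pi_{w_0}$. Since $\pi_u\pi_v^r=\pi_{w_0}$ exactly when $w_0u\le v$, we have
\[
\langle hx^\lambda,h'x^\mu\rangle=\delta_{\lambda\mu}\,\chi(h\sigma_\lambda h'^r)\qquad(h,h'\in\cM).
\]
Write \eqref{fwd} as $J_\mu=\sum_\lambda M_{\mu\lambda}x^\lambda$. Here $M_{\mu\lambda}\in\sigma_\mu\bZ\cM\sigma_\lambda$ is the signed sum of the $\pi_D^r$ over falling chains from $\lambda$ to $\mu$. A falling chain has the same operator and sign whether it is viewed as a co-elegant walk for $J$ or as an elegant walk for $j$. So \eqref{inv} gives $x^\lambda=\sum_\mu M_{\mu\lambda}^r\,j_\mu$.

Define a second pairing by $(J_\gamma,j_\delta)=\langle\kappa_\gamma,\kappa_\delta\rangle$. The two expansions give
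\[
(hJ_\mu,h'x^\lambda)=\chi(hM_{\mu\lambda}h'^r)=\langle hJ_\mu,h'x^\lambda\rangle,
\]
so the pairings agree. The claim follows by M\"obius inversion in \eqref{basic}.
\end{proof}

\section{The change of variables}\label{sec:sharp}

\subsection{Uniqueness}
For a real power series $\varphi=x+O(x^2)$, let $L_\gamma^\varphi=L_\gamma(\varphi(x_1),\dots,\varphi(x_n))$. In the symmetric case, every $\varphi=x/(1+tx)$ with $0\le t\le1$ gives an alternating Schur expansion \cite{Ye}. The non-symmetric case is rigid.

\begin{Thm}
The following are equivalent.
\begin{enumerate}
\item For all $n$, every key has nonnegative coefficients in the $L^\varphi_\delta$.
\item For all $n,\gamma,\delta$, the coefficient of $\kappa_\delta$ in $(-1)^{|\delta|-|\gamma|}L^\varphi_\gamma$ is nonnegative.
\item $\varphi=x/(1+x)$.
\end{enumerate}
\end{Thm}

\begin{proof}
Theorem~\ref{main} shows that (3) implies (1) and (2).

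If (3) fails, write $\varphi=\eta/(1+\eta)$ with $\eta=x+tx^m+\cdots$, $t\ne0$ and $m\ge2$. Then $L_\gamma^\varphi=J_\gamma(\eta(x_1),\dots,\eta(x_n))$. Let $M$ be the matrix expanding the $J_\gamma$ in keys. Let $N$ be the matrix of $\Delta_m=\sum_ix_i^m\,\partial/\partial x_i$ in the key basis. Up to terms that raise degree by at least $m$, the matrix expanding the $L_\gamma^\varphi$ in keys is $M+tN$, and its inverse is $M^{-1}-tN$. It therefore suffices to find entries of $N$ of both signs at positions where $M$ and $M^{-1}$ vanish.

When $b=0$, walks do not alter the first column. So $M$ and $M^{-1}$ only connect compositions with the same number of nonzero parts. For $m\ge3$ we can then use
\[
\Delta_m\kappa_{001}=x_1^m+x_2^m+x_3^m=\kappa_{(0,0,m)}-\kappa_{(0,1,m-1)}+\kappa_{(1,1,m-2)}.
\]
For $m=2$ we use
\[
\kappa_{1021}=x^{2110}+x^{2101}+x^{2011}+x^{1210}+x^{1201}+x^{1120}+x^{1111}+x^{1021},
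\]
from which one computes
\[
\Delta_2\kappa_{1021}=2\kappa_{1031}+\kappa_{1022}+\kappa_{2120}-\kappa_{2021}-\kappa_{1220}-2\kappa_{1121}.
\]
By Example~\ref{ex}, $M^{-1}$ vanishes at $(1021,2120)$ and at $(1021,2021)$. So does $M$, because the parts of $M$ and $M^{-1}$ that raise degree by one are negatives of each other.
\end{proof}

\subsection{Failure for atoms}
Keys are sums of atoms, and Lascoux polynomials are sums of Lascoux atoms. The weakest analogues of \eqref{BM} and its inverse in the original variables would thus expand the larger objects in the smaller ones. These are false too.

\begin{Thm}\label{fail}
For sufficiently large $n$:
\begin{enumerate}
\item some key $\kappa_\gamma$ has a negative coefficient in the Lascoux atoms $\bar L_\delta$;
\item some $L_\gamma^{(1)}$ has a negative coefficient in the Demazure atoms $A_\delta$.
\end{enumerate}
\end{Thm}

The closest result we know is Hodges's disproof \cite{Ho} of the atom positivity of products of keys. Our argument does not use it.

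If $F$ denotes multiplication by a holomorphic function, then $F\pi_i=\bpi_i\,s_i(F)+\pi_i(F)$. So an operator $X$ built from such multiplications and the $\pi_i$ can be written as $X=\sum_y\bpi_yX_y$, for multiplication operators $X_y$. These are unique, since $\bpi_y$ is a nonzero multiple of $y$ plus multiples of smaller permutations. They satisfy $(XF)_y=X_yF$ and
\begin{equation}\label{rec}
(X\pi_i)_y=\begin{cases}\pi_i(X_y)&\text{if }ys_i>y,\\ s_i(X_{ys_i})+x_i\,\partial_i(X_y)&\text{if }ys_i<y.\end{cases}
\end{equation}

We first compute one family of these coefficients. For parameters $\zeta_1,\zeta_2$ and a nonempty set $P$ of indices, let
\[
K_P=\frac{\zeta_1\prod_{i\in P}(1-\zeta_1x_i)^{-1}-\zeta_2\prod_{i\in P}(1-\zeta_2x_i)^{-1}}{\zeta_1-\zeta_2}.
\]
Write $K_i$ for $K_{\{i\}}=(1-\zeta_1x_i)^{-1}(1-\zeta_2x_i)^{-1}$. If $i\in P$ and $i+1\notin P$, then $\pi_iK_P=K_{P\cup\{i+1\}}$. In particular,
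\begin{equation}\label{two}
\pi_iK_i=K_iK_{i+1}(1-\zeta_1\zeta_2x_ix_{i+1}).
\end{equation}
Let $w_n=(s_2s_1)(s_3s_2)\cdots(s_{n-1}s_{n-2})$. For $I\subseteq\{2,\dots,n-1\}$, let $y_I$ be the product of the $s_i$ with $i\in I$, in increasing order. Cut $\{1,\dots,n\}$ into \emph{blocks} by joining $i-1$ to $i$ for each $i\in I$.

\begin{Lem}\label{kernel}
We have $(K_1K_2\,\pi_{w_n})_{y_I}=\prod_PK_P$, the product over the blocks $P$.
\end{Lem}

\begin{proof}
The case $n=2$ is trivial. Let $X=K_1K_2\,\pi_{w_n}$ and $X'=X\pi_n\pi_{n-1}$, and take $I\subseteq\{2,\dots,n\}$. We compute $X'_{y_I}$ from \eqref{rec} and induction, omitting the blocks that are unaffected.

If $n\in I$, let $P$ be the block of $n-1$ for $I\setminus\{n\}$. We get $\pi_{n-1}s_n(K_PK_n)=K_{P\cup\{n\}}K_{n+1}$, as required.

If $n-1,n\notin I$, we get $\pi_{n-1}\pi_n(K_{n-1}K_n)$. This is $K_{n-1}K_nK_{n+1}$, by \eqref{two} and $\pi_{n-1}(x_n)=0$.

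If $n-1\in I$ and $n\notin I$, let $P$ be the block of $n-2$ for $I\setminus\{n-1\}$. We get
\[
s_{n-1}\pi_n(K_PK_{n-1}K_n)+x_{n-1}\partial_{n-1}\pi_n(K_{P\cup\{n-1\}}K_n).
\]
By the definition, $K_{P\cup\{n-1\}}=K_{n-1}(K_P-x_{n-1}U)$, where $U$ involves only the $x_i$ with $i\in P$. Put $e=\zeta_1\zeta_2$. Using \eqref{two} and dividing by $K_{n-1}K_nK_{n+1}$, the two terms become
\[
K_P(1-e\,x_{n-1}x_{n+1})\qquad\text{and}\qquad x_{n-1}(e\,x_{n+1}K_P-U).
\]
Their sum is $K_P-x_{n-1}U$, as required.
\end{proof}

\begin{Lem}\label{neg}
There are $n$, $\tau>0$ and $y,w\in S_n$ such that $(e^{\tau(x_1+\dots+x_{n-2})}\pi_w)_y$ is negative at $x=(1,\dots,1)$.
\end{Lem}

\begin{proof}
The symmetric factor $e^{\tau(x_1+\dots+x_n)}$ commutes with all the operators. After removing it and reflecting, it suffices to prove the claim for the function $F=e^{-\tau/x_1-\tau/x_2}$. Take $n=6d+1$ and $\tau=3d$. Choose $I$ so that the blocks are six intervals of size $d$ and $\{n\}$. Let $Q_d$ be the value of $(F\pi_{w_n})_{y_I}$ at $(1,\dots,1)$. We show that $Q_d<0$ for large $d$.

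For $x$ near $(1,\dots,1)$, evaluating residues at $\{\zeta_1,\zeta_2\}=\{1/x_1,1/x_2\}$ gives
\[
F=-\frac12\oint\!\!\oint\frac{(\zeta_1-\zeta_2)^2}{\zeta_1^2\zeta_2^2}\,e^{-\tau(\zeta_1+\zeta_2)}K_1K_2\,\frac{d\zeta_1\,d\zeta_2}{(2\pi i)^2}.
\]
Both contours are the circle $|\zeta-1|=e^{-1/\sqrt d}$. By Lemma~\ref{kernel}, $Q_d$ is the same integral with $K_1K_2$ replaced by $\prod_PK_P$ at $x=(1,\dots,1)$.

Put $\zeta_k=1-e^{-z_k}$, where $z_k=d^{-1/2}+it_k$ and $|t_k|\le\pi$. Let $z=(z_1+z_2)/2$ and $u=(t_1-t_2)/2$. Then $\zeta_1-\zeta_2=2ie^{-z}\sin u$ and $K_n=e^{2z}$. A block of size $d$ contributes $e^{(d+1)z}B$, where
\[
B=\frac{\sin du-e^{-z}\sin(d-1)u}{\sin u}=(1-e^{-z})\frac{\sin(d-1)u}{\sin u}+\frac{\cos(d-\frac12)u}{\cos(u/2)}.
\]
Now set $z=Z/\sqrt d$ with $Z=1+ip$, and $u=q/d$. Since $dt_1\,dt_2=2d^{-3/2}dp\,dq$, we obtain
\[
d^{-3/2}Q_d=\frac1{\pi^2}\iint\frac{\sin^2u}{\zeta_1^2\zeta_2^2}\,e^{4z}\Bigl(\frac B{\sqrt d}\Bigr)^6\mathcal E\,dp\,dq,\qquad
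\mathcal E=e^{3d(z_1-\zeta_1+z_2-\zeta_2)}.
\]
As $d\to\infty$, the integrand tends pointwise to $q^2Z^{-4}\,(Z\sin q/q)^6\,e^{3Z^2}$.

We check domination, with $C$ and $\epsilon$ denoting positive constants independent of $d$. Since $|\zeta_k|\ge1/(2\sqrt d)$, the first factor has modulus at most $16q^2$. Also
\[
\operatorname{Re}(z_k-\zeta_k)=d^{-1/2}-1+e^{-1/\sqrt d}\cos t_k\le\frac1{2d}-\frac{1-\cos t_k}{e},
\]
so $|\mathcal E|\le Ce^{-\epsilon(p^2+q^2/d)}$. Because $|B|\le2d$ everywhere, the region $|u|>\pi/2$ makes an exponentially small contribution. For $|u|\le\pi/2$, the second formula for $B$ gives
\[
|B|/\sqrt d\le C\bigl(|Z|/(1+|q|)+d^{-1/2}\bigr).
\]
Finally, $d^{-3}e^{-\epsilon q^2/d}\le C(1+|q|)^{-6}$. In this region the integrand is thus bounded by the integrable function $C|Z|^6e^{-\epsilon p^2}(1+|q|)^{-4}$. Hence
\[
\lim_{d\to\infty}d^{-3/2}Q_d=\frac1{\pi^2}\int_{-\infty}^\infty\frac{\sin^6q}{q^4}\,dq\int_{-\infty}^\infty Z^2e^{3Z^2}\,dp.
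\]
Moving the line $Z=1+ip$ to $Z=ip$ turns the last integral into $-\int p^2e^{-3p^2}dp$, which is negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fail}]
Let $F_{y,w}$ be the polynomial $(\pi_w^{(1)})_y$. We first show that one of these is negative at a point with positive coordinates.

Take $n,\tau,y,w$ from Lemma~\ref{neg}, and put
\[
V_m=\Bigl(\prod_{i\le n-2}(1+x_i)^m\,\pi_w^{(1)}\Bigr)_y .
\]
Scaling the variables by $\tau/m$ turns $\pi_i^{(1)}$ into $\pi_i^{(\tau/m)}$. The operations in \eqref{rec} preserve locally uniform convergence of entire functions. So $V_m(\tau x/m)$ tends to the function of Lemma~\ref{neg}. Fix $m$ such that $V_m(\tau/m,\dots,\tau/m)<0$.

Add $m$ new variables in front of the old ones, so that $y$ and $w$ lie in the subgroup $S'\subset S_{m+n}$ permuting the last $n$ indices. Define $v\in S_{m+n}$ by $v(i)=i+n-2$ for $i\le m$, and $v(m+i)=i$ for $i\le n-2$, with the last two indices fixed. Then $v$ is shortest in $vS'$, so
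\[
\pi^{(1)}_{vw}=\sum_{v'\le v}\bpi_{v'}F_{v',v}\,\pi_w^{(1)}.
\]
The term indexed by $v'$ only involves $\bpi_{y'}$ with $y'\in v'S'$. Thus only $v'=v$ contributes to $F_{vy,vw}$. By \eqref{rec},
\[
F_{v,v}=\prod_{i<k,\ v(i)>v(k)}(1+x_k)=\prod_{i\le n-2}(1+x_{m+i})^m.
\]
It follows that $F_{vy,vw}$ is $V_m$ in the last $n$ variables, and so takes a negative value at a positive point. We rename this polynomial $F_{y,w}$, and the number of variables $n$. By \eqref{rec}, adding unused variables at the end does not change it.

The polynomial $F_{y,w}$ has a negative coefficient. So does the power series $\tilde F_{y,w}$ obtained from it by $x_i\mapsto x_i/(1-x_i)$, since this series converges on $(0,1)^n$ and is negative somewhere there. Let $N$ bound the degrees of two such terms. Choose a partition $\lambda$ with $\lambda_i-\lambda_{i+1}>N$ for all $i<n$. The definition of $F_{y',w}$ and \eqref{conj} give
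\[
L^{(1)}_{w\lambda}=\sum_{y'}\bpi_{y'}\bigl(F_{y',w}\,x^\lambda\bigr),\qquad
\kappa_{w\lambda}=\sum_{y'}\bpi^{(-1)}_{y'}\bigl(\tilde F_{y',w}\,x^\lambda\bigr).
\]
If $|\nu|\le N$, then $\lambda+\nu$ is strictly decreasing. In that case $\bpi_{y'}x^{\lambda+\nu}=A_{y'(\lambda+\nu)}$ and $\bpi^{(-1)}_{y'}x^{\lambda+\nu}=\bar L_{y'(\lambda+\nu)}$, and different pairs $(y',\nu)$ give different indices. Monomials $x^\nu$ of larger degree only contribute to indices of size greater than $|\lambda|+N$. The two negative coefficients are therefore coefficients of $L^{(1)}_{w\lambda}$ in atoms, and of $\kappa_{w\lambda}$ in Lascoux atoms.
\end{proof}

\section{Applications and future work}\label{sec:app}

Theorem~\ref{main} applies to any family whose key expansion is known. A Schubert polynomial is a sum of keys, one for each of its Edelman--Greene tableaux, with index a rearrangement of the shape of the tableau \cite{RS}. These tableaux are increasing, so their transposes are semistandard and give an expansion \eqref{tke}. Theorem~\ref{tab} then lifts the formulas of \cite{BM} for Stanley symmetric functions.

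The non-symmetric Macdonald polynomials at $t=0$ are also key positive \cite{AG}, and Grothendieck polynomials are positive in Lascoux polynomials \cite{SY}. Combining these results with \eqref{inv} and \eqref{fwd} gives the following.

\begin{Cor}
Schubert polynomials and the non-symmetric Macdonald polynomials $E_\gamma(x;q,0)$ expand in the $\Phi_\delta$ with coefficients in $\mathbb N[q,-b][[-a]]$. A $\beta$-Grothendieck polynomial evaluated at $x_i/(1-\beta x_i)$ expands in keys with coefficients in $\mathbb N[\beta]$.
\end{Cor}

Two questions remain. Our proof of Theorem~\ref{fail} is asymptotic and gives no explicit composition, so we do not know the smallest counterexample. Also, $\gamma(R)$ and $\gamma(S)$ are computed through the bijections of \cite{BM}. It would be useful to read them directly from $R$ and $S$, as one reads the left and right keys of a tableau.

\end{document}
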